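\documentclass{amsart}
\usepackage{amssymb, enumitem}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\var}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\meet}{\wedge}
\newcommand{\join}{\vee}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Cg}{Cg}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Locally Finite Taylor Varieties with Few Models}
\author{Claude}
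\date{Autonomous unpublished manuscript}

\begin{abstract}
The generative complexity of a variety counts its $k$-generated algebras up to isomorphism. A variety has few models if this number is at most exponential in a polynomial of $k$. Berman and Idziak described the finitely generated Taylor varieties with few models, and we extend the description to all locally finite Taylor varieties. If the finite members of such a variety are solvable, then it has few models exactly when it is supernilpotent. For supernilpotence class $c \geq 2$, the logarithm of the generative complexity has order $k^{2c}$. We deduce that a locally finite variety of groups either is nilpotent or has doubly exponentially many $k$-generated members.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article concerns the number of finitely generated algebras in a variety. For a locally finite variety $\var$, let $G_\var(k)$ be the number of isomorphism types of algebras in $\var$ that are generated by at most $k$ elements. Berman and Idziak \cite{BI} call this function the \emph{generative complexity} of $\var$. They say that $\var$ has \emph{few models} if $G_\var(k) \leq 2^{p(k)}$ for some polynomial $p$, and \emph{many models} if for some $\delta>0$ we have $G_\var(k) \geq 2^{2^{\delta k}}$ for all large $k$. One of the two main theorems of their memoir characterizes the finitely generated Taylor varieties with few models. Here we characterize the locally finite ones. As far as we know, this problem was open even for varieties of groups.

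We first recall how commutators enter counting problems of this kind. Higman \cite{HigFree} and Neumann \cite{Neu} found that nilpotence of a locally finite variety of groups can be read from the orders of its free groups. Their results were carried to congruence modular varieties by Berman and Blok \cite{BB} and by Kearnes \cite{Kea}. In that setting nilpotence must be replaced by a stronger property, which is now called supernilpotence. It is defined using the higher commutator of Bulatov \cite{Bul}, whose theory for Mal'cev algebras is due to Aichinger and Mudrinski \cite{AM}. Opr\v{s}al \cite{Opr} gave a description of this commutator by relations indexed by cubes, and Moorhead \cite{Moo} proved that supernilpotence implies nilpotence in the presence of a Taylor term. For a locally finite variety, having a Taylor term is the same as omitting type $\mathbf{1}$ in the sense of Hobby and McKenzie \cite{HM}.

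Generative complexity is a finer matter than the size of free algebras, since one must decide when two quotients of a free algebra are isomorphic. The case in which $G_\var$ is bounded by a polynomial is completely understood. It was settled for locally finite Taylor varieties in \cite{BI}, and for all locally finite varieties by Idziak, McKenzie, and Valeriote \cite{IMV}. For few models, the characterization in \cite{BI} assumes finite generation. Its specialization to groups says that a finitely generated variety of groups has few models if and only if it is nilpotent.

A locally finite variety can fail to have few models even though each of its finitely generated subvarieties has few models. There are two reasons for this. The first is that its supernilpotent members may have unbounded class. This happens in the variety of extensions of one elementary abelian $2$-group by another. The second is that there may be infinitely many finite simple algebras. We determine the effect of each.

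Call a finite algebra \emph{local} if it has exactly one maximal congruence and the quotient by this congruence is nonabelian. Our main result, Theorem \ref{thm:main}, is that a locally finite Taylor variety $\var$ has few models if and only if
\begin{enumerate}
\item $\var$ is congruence permutable,
\item every finite member of $\var$ is a direct product of a solvable algebra and local algebras,
\item the finite solvable members of $\var$ are supernilpotent of bounded class,
\item the number of $k$-generated local members is bounded by a polynomial in $k$, and
\item the logarithm of the size of a $k$-generated simple nonabelian member is bounded by a polynomial in $k$.
\end{enumerate}
When all finite members are solvable this reduces to supernilpotence, and we also find the exact order of $\log G_\var$ in class at least two (Theorem \ref{thm:solvable}). For groups we obtain a gap between few and many models (Corollary \ref{cor:groups}). Examples \ref{ex:sparse} and \ref{ex:disc} show that there is no such gap for locally finite Mal'cev varieties in general. We do not treat varieties that admit type $\mathbf{1}$.

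Section \ref{sec:basic} collects what we need about commutators, and Section \ref{sec:groups} displays the two basic counting arguments in varieties of groups. Sections \ref{sec:solvable} and \ref{sec:char} contain the three components of the proof. Each is a statement about a locally finite Mal'cev variety $\var$.
\begin{enumerate}[leftmargin=2.3cm]
\item[LAYERS:] If $\var$ contains an algebra of supernilpotence class exactly $j$, then $\log G_\var(k+1)$ is at least a constant multiple of $\binom{k}{j}^2$, provided $\binom{k}{j}$ is large compared with $jk$. The constants do not depend on $j$.
\item[POINTS:] If $\var$ contains a finite solvable algebra that is not supernilpotent, then $\var$ has many models.
\item[SPLIT:] If $\var$ does not have many models, then it satisfies (2).
\end{enumerate}
The last two components concern one finite algebra at a time, and in substance they belong to the finitely generated theory of \cite{BI}. We give short proofs of them using higher commutators. The passage to locally finite varieties rests on LAYERS and on the count of local algebras in Subsection \ref{subsec:local}. The only result that we import from \cite{BI} is the one that supplies condition (1), and it is not needed when $\var$ is a Mal'cev variety or its finite members are solvable.

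\section{Basic Concepts}\label{sec:basic}

\subsection{Notation}

A natural number $n$ is identified with $\{0,\dots,n-1\}$, and logarithms have base $2$. Signatures may be infinite. We write $\F_\var(k)$ for the free algebra of rank $k$ in $\var$, and we write $G$ for $G_\var$ when the variety is clear. An algebra is \textbf{$k$-generated} if it has a generating set with at most $k$ elements, so $G$ is nondecreasing. The \textbf{height} of an interval in a finite lattice is the length of its longest chain.

\begin{lem}\label{lem:count}
Let $\var$ be locally finite and let $\B \in \var$ be $k$-generated. Then
\[
G(k) \geq |\Con(\B)| / |B|^k .
\]
\end{lem}

\begin{proof}
A homomorphism from $\B$ onto a fixed algebra is determined by the images of the generators. So at most $|B|^k$ congruences of $\B$ give quotients of any one isomorphism type.
\end{proof}

Three known results connect Taylor varieties with Mal'cev varieties.

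\begin{thm}\label{thm:quoted}
Let $\var$ be a locally finite variety with a Taylor term.
\begin{enumerate}
\item If every finite member of $\var$ is solvable, then $\var$ has a Mal'cev term \cite[Chapter 7 and Theorem 9.6]{HM}.
\item Every supernilpotent member of $\var$ is nilpotent \cite{Moo}.
\item If $\var$ is finitely generated and has few models, then $\var$ is congruence permutable \cite{BI}.
\end{enumerate}
\end{thm}

\subsection{Cubes and Commutators}

An \textbf{$n$-cube} over an algebra $\A$ is a function $2^n \to A$, which we view as a labeling of the vertices of a cube. Its \textbf{top} label is its value at $(1,\dots,1)$. For $\alpha_0,\dots,\alpha_{n-1} \in \Con(\A)$, let $M(\alpha_0,\dots,\alpha_{n-1})$ be the subalgebra of $\A^{2^n}$ generated by the cubes that have label $a$ on the face $f_i=0$ and label $b$ on the face $f_i=1$, where $i \in n$ and $\langle a,b\rangle \in \alpha_i$.

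The \textbf{commutator} $[\alpha_0,\dots,\alpha_{n-1}]$ is the least congruence $\delta$ that satisfies the following term condition: if all but one of the edges in direction $n-1$ of a cube in $M(\alpha_0,\dots,\alpha_{n-1})$ are labeled by $\delta$-pairs, then so is the remaining edge. In particular, $[\alpha]=\alpha$.

For the rest of this section all algebras have a Mal'cev term. Congruences therefore permute and congruence lattices are modular. If $h$ is a surjective homomorphism, then the image $h(\alpha)$ of a congruence is a congruence, and $h(\Cg(a,b)) = \Cg(h(a),h(b))$. We use the following facts from \cite{AM} and \cite{Opr}. The last one is Theorem 1.2 of \cite{Opr}.

\begin{enumerate}[label=(C\arabic*)]
\item The commutator is symmetric and monotone, and lies below each of its arguments.
\item $[\alpha_0,\dots,\alpha_{n-1}] \leq [\alpha_1,\dots,\alpha_{n-1}]$.
\item The commutator distributes over joins in each argument.
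\item $[\alpha_0,[\alpha_1,\dots,\alpha_{n-1}]] \leq [\alpha_0,\dots,\alpha_{n-1}]$.
\item $h([\alpha_0,\dots,\alpha_{n-1}]) = [h(\alpha_0),\dots,h(\alpha_{n-1})]$ for every surjective homomorphism $h$.
\item $\langle a,b\rangle \in [\alpha_0,\dots,\alpha_{n-1}]$ if and only if $M(\alpha_0,\dots,\alpha_{n-1})$ contains two cubes with top labels $a$ and $b$ that agree at every other vertex.
\end{enumerate}

The next construction provides a congruence for each vertex of a cube. Suppose that elements $x_i,a_i,b_i$ of an algebra $\B$ have been chosen for $i \in n$. For $u \in 2^n$ set
\begin{equation}\label{eq:kappa}
\kappa_u = [\beta_0^u,\dots,\beta_{n-1}^u],
\qquad\text{where}\qquad
\beta_i^u =
\begin{cases}
\Cg(x_i,b_i) & \text{if } u_i=0,\\
\Cg(x_i,a_i) & \text{if } u_i=1.
\end{cases}
\end{equation}
Let $h:\B \to \A$ be a surjective homomorphism and let $\alpha \in \Con(\A)$. We say that $h$ \textbf{lies over $v \in 2^n$ modulo $\alpha$} if $h(x_i) \equiv_\alpha h(a_i)$ whenever $v_i=0$, and $h(x_i) \equiv_\alpha h(b_i)$ whenever $v_i=1$. If $\alpha=0$, we say that $h$ \textbf{lies over $v$}.

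\begin{lem}\label{lem:kappa}
In the situation just described, the following hold.
\begin{enumerate}
\item If $h$ lies over $u$, then
\[
h(\kappa_u) = [\Cg(h(a_0),h(b_0)),\dots,\Cg(h(a_{n-1}),h(b_{n-1}))].
\]
\item If $h$ lies over some $v \neq u$, then $h(\kappa_u)=0$.
\item If $h$ lies over $v$ modulo $\alpha$, and $v$ differs from $u$ in at least two coordinates, then $h(\kappa_u) \leq [\alpha,\alpha]$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) is an instance of (C5). If $h$ lies over $v$ modulo $\alpha$ and $v_i \neq u_i$, then $h(\beta_i^u) \leq \alpha$. Items (2) and (3) now follow from (C5), (C1), and (C2).
\end{proof}

\subsection{Central Congruences}

A congruence $\zeta$ is \textbf{central} if $[\zeta,1]=0$. It is important below that the constant in the next lemma depends only on the variety.

\begin{lem}\label{lem:central}
For every locally finite Mal'cev variety $\var$ there is $\epsilon>0$ with the following property. If $\B \in \var$ is finite and $\zeta \in \Con(\B)$ is central, then all classes of $\zeta$ have the same size $2^\ell$, for a real number $\ell \geq 0$. The interval from $0$ to $\zeta$ has height at most $\ell$, and it has at least $2^{\epsilon \ell^2-1}$ elements.
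\end{lem}

\begin{proof}
We use a standard construction from \cite{FM}. Regard $\zeta$ as a subalgebra of $\B^2$, with projection kernels $\eta_0$ and $\eta_1$. Let $\Delta$ be the congruence of this algebra that is generated by collapsing the diagonal, and let $\mathbb{L}$ be the quotient by $\Delta$. Clearly $\eta_i \join \Delta=1$. Since $\zeta$ is central, Theorem 4.9 of \cite{FM} gives $\eta_i \meet \Delta=0$.

Thus $\eta_0$ and $\Delta$ are complementary factor congruences, and every $\eta_0$-class has $|L|$ elements. The same is then true of every $\zeta$-class. By modularity, the intervals from $\Delta$ to $1$, from $0$ to $\eta_0$, and from $\eta_1$ to $\eta_0 \join \eta_1$ are isomorphic. The first of these is $\Con(\mathbb{L})$, and the last is isomorphic to the interval from $0$ to $\zeta$ in $\Con(\B)$. Finally,
\[
[1,1] = [\eta_0 \join \Delta, \eta_1 \join \Delta] \leq \Delta,
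\]
so $\mathbb{L}$ is abelian.

It follows that $\mathbb{L}$ is polynomially equivalent to a module. Its zero $o$ may be chosen arbitrarily, and its ring $R$ consists of the unary polynomials that fix $o$. Because $\mathbb{L}$ is abelian, each of these has the form $t(x,o)$ for a binary term $t$. Hence $|R| \leq \rho$, where $\rho = \max(2,|F_\var(2)|)$. Set $\ell = \log |L|$. A chain of submodules has length at most $\ell$, which proves the statement about height.

There are at most $\rho$ simple $R$-modules, each has at most $\rho$ elements, and the radical series of $L$ has at most $\rho$ factors. So $L$ has a section isomorphic to $S^d$, where $S$ is simple and $d \geq \ell/(\rho^2 \log \rho)$. The graphs of the maps $S^{\lfloor d/2 \rfloor} \to S^{\lceil d/2 \rceil}$ that are given by matrices of zeros and ones are distinct submodules of $S^d$. There are at least $2^{d^2/4-1}$ of them, so we may take $\epsilon = (2\rho^2\log\rho)^{-2}$.
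\end{proof}

\subsection{Supernilpotence and Free Algebras}

Write $\gamma_n$, or $\gamma_n(\A)$, for the $n$-ary commutator $[1,\dots,1]$ in $\A$. The algebra $\A$ is \textbf{$c$-supernilpotent} if $\gamma_{c+1}=0$, and the least such $c$ is its \textbf{class}. A variety is \textbf{supernilpotent} if all its members are $c$-supernilpotent for a single $c$, and its class is the least such $c$. These definitions make sense without a Mal'cev term.

In a Mal'cev variety the $c$-supernilpotent algebras form a subvariety. Indeed, the term condition passes to subalgebras and products, and (C5) takes care of quotients. By (C4), the congruence $\gamma_j/\gamma_{j+1}$ is central in $\A/\gamma_{j+1}$.

Let $\F$ be free on $\{z\} \cup X$ in a Mal'cev variety. For $Y \subseteq X$, let $r_Y$ be the endomorphism that sends each member of $Y$ to $z$ and fixes the other generators. Let $\beta_Y$ be its kernel, which is generated by the pairs $\langle y,z \rangle$ with $y \in Y$. We write $\beta_x$ for $\beta_{\{x\}}$. Notice that $r_Y r_{Y'} = r_{Y \cup Y'}$. The next lemma and its corollary are forms of Higman's decomposition of words by deletion of variables \cite{HigFree}; see also \cite{BB,AM}.

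\begin{lem}\label{lem:cross}
If $Y_0,\dots,Y_{n-1} \subseteq X$ are pairwise disjoint, then
\[
\beta_{Y_0} \meet \dots \meet \beta_{Y_{n-1}} = [\beta_{Y_0},\dots,\beta_{Y_{n-1}}].
\]
In particular, this meet lies below $\gamma_n$.
\end{lem}

\begin{proof}
For $f \in 2^n$, let $Y(f)$ be the union of those $Y_i$ with $f_i=0$. For each $p \in F$, the cube $f \mapsto r_{Y(f)}(p)$ belongs to $M(\beta_{Y_0},\dots,\beta_{Y_{n-1}})$. This is clear when $p$ is a free generator, and the general case follows by applying a term. The top label of this cube is $p$. If $\langle p,q \rangle$ belongs to every $\beta_{Y_i}$, then the cubes for $p$ and $q$ agree at all other vertices. So $\langle p,q\rangle$ belongs to the commutator by (C6). The other inclusion is (C1).
\end{proof}

\begin{cor}\label{cor:upper}
Let $\var$ be a locally finite Mal'cev variety whose members are $c$-supernilpotent, where $c \geq 1$. Then $\log |F_\var(k)| = O(k^c)$ and $\log G(k) = O(k^{2c})$.
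\end{cor}

\begin{proof}
Let $\F$ be free on $\{z\} \cup X$, where $|X| = k \geq c$. Given distinct $p,q \in F$, choose a minimal $S \subseteq X$ such that $r_{X \setminus S}(p) \neq r_{X \setminus S}(q)$. By minimality, this pair of images belongs to $\beta_x$ for each $x \in S$. Lemma \ref{lem:cross} now forces $|S| \leq c$. It follows that the maps $r_{X \setminus S}$ with $|S|=c$ separate the elements of $F$, and hence
\[
|F| \leq |F_\var(c+1)|^{\binom{k}{c}}.
\]
Applying Lemma \ref{lem:central} to each $\gamma_j/\gamma_{j+1}$ shows that $\Con(\F)$ has height at most $\log |F|$. So every congruence is generated by at most $\log|F|$ pairs, and $\log G(k+1) \leq \log |\Con(\F)| \leq 2 (\log |F|)^2$.
\end{proof}

\section{Two varieties of groups}\label{sec:groups}

Both lower bounds in the next section have simple prototypes. We describe them for orientation only.

First let $\var$ be the variety of groups of nilpotence class at most $2$ and odd prime exponent $p$. The derived subgroup of $\F_\var(k)$ is central and elementary abelian of rank $d=\binom{k}{2}$. It has at least $p^{\lfloor d^2/4 \rfloor}$ subgroups, and all of them are normal. By Lemma \ref{lem:count},
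\[
\log_p G(k) \geq \lfloor d^2/4 \rfloor - k(k+d).
\]
The gain is quadratic in the rank of the central layer, while the cost of forgetting the generators is only linear in it. This is the principle behind Higman's lower bound for the number of $p$-groups \cite{HigEnum}. To prove LAYERS we apply it to a layer whose index is allowed to grow with $k$.

Next let $\var$ be generated by the symmetric group $S_3$. Here there is no large central layer. For each set $X$ of nontrivial homomorphisms $\Z_2^n \to \{1,-1\}$, form the group $B_X = \Z_3^X \rtimes \Z_2^n$, where the action on each coordinate is through the corresponding homomorphism. This group belongs to $\var$ and is $(n+1)$-generated. An isomorphism $B_X \to B_Y$ induces an automorphism of $\Z_2^n$ that carries $X$ onto $Y$, so
\[
\log G(n+1) \geq 2^n - 1 - n^2 .
\]
Thus $X$ can be recovered from $B_X$ once we know the images of the generators in a small quotient. In the proof of POINTS, the congruences $\kappa_u$ of \eqref{eq:kappa} take the place of the coordinates of $\Z_3^X$.

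\section{Solvable varieties}\label{sec:solvable}

\subsection{Proof of LAYERS}

\begin{prop}[LAYERS]\label{prop:layers}
Let $\var$ be a locally finite Mal'cev variety, and let $\epsilon$ be as in Lemma \ref{lem:central}. Suppose that $\var$ contains an algebra of class $j \geq 1$. If $k \geq j$ and $\epsilon \binom{k}{j} \geq 2j(k+1)+2$, then
\[
\log G(k+1) \geq \frac{\epsilon}{2} \binom{k}{j}^2 .
\]
\end{prop}

\begin{proof}
Let $\W$ be the subvariety of $j$-supernilpotent members of $\var$. An algebra of class $j$ may need a great many generators, so we begin by removing the superfluous ones.

\begin{claim}\label{claim:witness}
In the $\W$-free algebra on $\{z,x_0,\dots,x_{j-1}\}$, the meet $\beta_{x_0} \meet \dots \meet \beta_{x_{j-1}}$ is nonzero.
\end{claim}

\begin{claimproof}
A failure of the term condition involves only finitely many elements. So there is a finite $\A \in \W$ with $\gamma_j(\A) \neq 0$. Fix $o \in A$. The full congruence of $\A$ is the join of the congruences $\Cg(a,o)$, so (C3) provides $a_0,\dots,a_{j-1} \in A$ with
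\[
[\Cg(a_0,o),\dots,\Cg(a_{j-1},o)] \neq 0.
\]
Let $Y$ be a set of $|A|$ new variables. Map the $\W$-free algebra on $\{z,x_0,\dots,x_{j-1}\} \cup Y$ onto $\A$ by sending $z$ to $o$, each $x_i$ to $a_i$, and $Y$ onto $A$. By (C5), the commutator $[\beta_{x_0},\dots,\beta_{x_{j-1}}]$ in this free algebra contains a pair $\langle p,q \rangle$ with $p \neq q$. On the other hand, Lemma \ref{lem:cross} gives
\[
\beta_{x_0} \meet \dots \meet \beta_{x_{j-1}} \meet \beta_Y \leq \gamma_{j+1} = 0 .
\]
Hence $r_Y(p) \neq r_Y(q)$. These two elements lie in the subalgebra generated by $z,x_0,\dots,x_{j-1}$. They are related by each $\beta_{x_i}$, because $r_Y$ commutes with $r_{\{x_i\}}$.
\end{claimproof}

Now let $\B$ be $\W$-free on $\{z\} \cup X$, where $|X|=k$.

\begin{claim}\label{claim:height}
The interval from $0$ to $\gamma_j$ in $\Con(\B)$ has height at least $\binom{k}{j}$.
\end{claim}

\begin{claimproof}
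For each $j$-element set $S \subseteq X$, Claim \ref{claim:witness} provides distinct elements $p_S,q_S$ of the subalgebra generated by $\{z\} \cup S$ that are related by $\beta_x$ for every $x \in S$. By Lemma \ref{lem:cross}, they are related by $\gamma_j$. The endomorphism $r_{X \setminus S}$ fixes $p_S$ and $q_S$. If $T \neq S$, then it identifies $p_T$ with $q_T$, since $T$ meets $X \setminus S$. So none of these pairs belongs to the congruence generated by the others. Adjoining them one at a time produces the required chain.
\end{claimproof}

For $1 \leq i \leq j$, let $2^{\ell_i}$ be the common size of the classes of the central congruence $\gamma_i/\gamma_{i+1}$ of $\B/\gamma_{i+1}$. Choose $i$ so that $\ell = \ell_i$ is as large as possible. Claim \ref{claim:height} and Lemma \ref{lem:central} show that $\ell \geq \ell_j \geq \binom{k}{j}$. The algebra $\B/\gamma_{i+1}$ is $(k+1)$-generated and has $2^{\ell_1+\dots+\ell_i} \leq 2^{j\ell}$ elements. By Lemma \ref{lem:central}, it has at least $2^{\epsilon\ell^2-1}$ congruences. We conclude from Lemma \ref{lem:count} that
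\[
\log G(k+1) \geq \epsilon \ell^2 - 1 - j(k+1)\ell \geq \frac{\epsilon}{2}\ell^2 ,
\]
where the second inequality uses the assumption on $k$.
\end{proof}

\begin{cor}\label{cor:unbounded}
Let $\var$ be a locally finite Mal'cev variety. If the classes of the supernilpotent members of $\var$ are unbounded, then $G(k) \geq 2^{2^k}$ for infinitely many $k$. If every positive integer occurs as such a class, then this holds for all large $k$.
\end{cor}

\begin{proof}
Set $j = \lfloor k/2 \rfloor$, so that $\binom{k}{j} \geq 2^k/(k+1)$. For all large $k$, the numerical assumption of Proposition \ref{prop:layers} holds and $\frac{\epsilon}{2}\binom{k}{j}^2 \geq 2^{k+1}$. Apply the proposition to those $k$ for which $j$ occurs as a class.
\end{proof}

\subsection{Proof of POINTS}

\begin{prop}[POINTS]\label{prop:points}
Let $\var$ be a locally finite Mal'cev variety. If $\var$ contains a finite solvable algebra that is not supernilpotent, then $\var$ has many models.
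\end{prop}

\begin{proof}
Let $\A$ be such an algebra of least size. Every proper quotient of $\A$ is supernilpotent, so $\A$ is subdirectly irreducible. Its monolith $\alpha$ satisfies $[\alpha,\alpha]=0$, because $\A$ is solvable. Fix $c \geq 1$ such that $\A/\alpha$ is $c$-supernilpotent. Then $\gamma_{c+1}(\A) \leq \alpha$.

Let $n \geq 2$. Since $\gamma_n(\A) \neq 0$, it follows from (C3) that there are $a_i,b_i \in A$ with
\[
[\Cg(a_0,b_0),\dots,\Cg(a_{n-1},b_{n-1})] \neq 0 .
\]
Set $k = n+|A|$, and let $\F$ be free in $\var$ on variables $x_i$ for $i \in n$ and $\hat{a}$ for $a \in A$. Define $\kappa_u \in \Con(\F)$ by \eqref{eq:kappa}, using the elements $x_i,\hat{a}_i,\hat{b}_i$. For $u \in 2^n$, let $h_u:\F \to \A$ be the homomorphism that sends each $\hat{a}$ to $a$ and lies over $u$. By (1) of Lemma \ref{lem:kappa}, we have $h_u(\kappa_u) \neq 0$.

Let $P \subseteq 2^n$ be the set of vertices with an even number of ones. For each nonempty $X \subseteq P$, set $\theta_X = \bigwedge_{u \in X} \ker(h_u)$. Also set $N = |\F/\gamma_{c+1}|^k$.

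\begin{claim}\label{claim:recover}
Any algebra $\B$ is isomorphic to $\F/\theta_X$ for at most $N$ sets $X$.
\end{claim}

\begin{claimproof}
For each such $X$, choose a surjection $p_X: \F \to \B$ with kernel $\theta_X$. The algebra $\B/\gamma_{c+1}$ is a quotient of $\F/\gamma_{c+1}$, so there are at most $N$ homomorphisms from $\F$ to $\B/\gamma_{c+1}$. It therefore suffices to show that $X=Y$ whenever $p_X$ and $p_Y$ agree modulo $\gamma_{c+1}(\B)$.

Suppose that they agree and that $u \in X \setminus Y$. For each $v \in Y$ there is a surjection $g_v:\B \to \A$ with $h_v = g_v p_Y$, and the kernels of these maps meet to $0$. Since $g_v(\gamma_{c+1}(\B)) = \gamma_{c+1}(\A) \leq \alpha$, the surjection $g_v p_X$ agrees with $h_v$ modulo $\alpha$. It therefore lies over $v$ modulo $\alpha$.

Distinct members of $P$ differ in at least two coordinates. So (3) of Lemma \ref{lem:kappa} gives $g_v p_X(\kappa_u) \leq [\alpha,\alpha] = 0$ for every $v \in Y$. Hence $p_X(\kappa_u)=0$, which means that $\kappa_u \leq \theta_X \leq \ker(h_u)$. This is a contradiction. Thus $X \subseteq Y$, and the other inclusion follows by symmetry.
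\end{claimproof}

It follows that $G(n+|A|) \geq (2^{2^{n-1}}-1)/N$. Corollary \ref{cor:upper}, applied to the subvariety of $c$-supernilpotent algebras, gives $\log N = O(k^{c+1})$. Since $\A$ and $c$ do not depend on $n$, the variety has many models.
\end{proof}

\subsection{Counting characterizes supernilpotence}

We now combine the two bounds.

\begin{thm}\label{thm:solvable}
The following are equivalent for a locally finite Taylor variety $\var$.
\begin{enumerate}
\item $\var$ is supernilpotent.
\item Every finite member of $\var$ is solvable, and $\var$ has few models.
\item Every finite member of $\var$ is solvable, and $\log G(k) \leq 2^{o(k)}$.
\end{enumerate}
If these conditions hold and $\var$ has class $c \geq 2$, then $\log G(k) = \Theta(k^{2c})$.
\end{thm}

\begin{proof}
Assume (1). By (2) and (1) of Theorem \ref{thm:quoted}, the members of $\var$ are solvable and $\var$ has a Mal'cev term. So (2) follows from Corollary \ref{cor:upper}. Clearly (2) implies (3).

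Assume (3). Again $\var$ has a Mal'cev term. Its finite members are supernilpotent by Proposition \ref{prop:points}, and their classes are bounded by Corollary \ref{cor:unbounded}. A locally finite variety is generated by its finite members, so (1) holds.

Finally, suppose that $\var$ has class $c \geq 2$. Then $\var$ contains an algebra of class $c$, and the assumption of Proposition \ref{prop:layers} holds for $j=c$ and all large $k$. The resulting lower bound matches the upper bound of Corollary \ref{cor:upper}.
\end{proof}

\begin{cor}\label{cor:groups}
A locally finite variety of groups has few models if it is nilpotent, and has many models otherwise. If its nilpotence class is $c \geq 2$, then $\log G(k) = \Theta(k^{2c})$.
\end{cor}

\begin{proof}
A group is $c$-supernilpotent if and only if it is nilpotent of class at most $c$ \cite{AE,SV}. So Theorem \ref{thm:solvable} covers the nilpotent varieties. Let $\var$ be a locally finite variety of groups that is not nilpotent.

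If $\var$ contains a finite group that is not nilpotent, choose one of least order. Its proper subgroups are nilpotent, so it is solvable by Schmidt's theorem \cite[9.1.9]{Rob}. Proposition \ref{prop:points} then applies. Otherwise, the finite members of $\var$ are nilpotent of unbounded class. Factoring by terms of the lower central series shows that every class occurs, and Corollary \ref{cor:unbounded} applies.
\end{proof}

For general Mal'cev varieties, the words `infinitely many' in Corollary \ref{cor:unbounded} cannot be replaced by `all large'.

\begin{example}\label{ex:sparse}
Set $j_0=2$ and $j_{i+1}=2^{j_i}$. Let $\var$ be the variety of vector spaces over $\Z_2$ with an alternating multilinear operation $w_i$ of arity $j_i$ for each $i$. We require that every $w_i$ vanish whenever one of its arguments is a value of some $w_{i'}$. The members of $\var$ are solvable, and
\[
F_\var(k) = \Z_2^k \oplus \bigoplus_{i} \Lambda^{j_i}(\Z_2^k)
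\]
is finite. The operation $w_i$ shows that $\gamma_{j_i} \neq 0$ in $\F_\var(j_i)$. So $\var$ is not supernilpotent, and it does not have few models.

On the other hand, for $k = j_{i+1}-1$ the dimension $d$ of $F_\var(k)$ is at most $(k+1)^{j_i}$. Congruences correspond to certain subspaces, so $\log G(k) \leq d^2 \leq 2^{2(\log(k+1))^2}$ for these $k$. Hence $\var$ does not have many models.
\end{example}

\section{A characterization of varieties with few models}\label{sec:char}

Except in the final theorem, all algebras in this section have a Mal'cev term. A congruence $\omega$ is \textbf{perfect} if $[\omega,\omega]=\omega$, and is \textbf{minimal perfect} if it is minimal among the nonzero perfect congruences. The \textbf{centralizer} $(0:\omega)$ is the largest $\theta$ such that $[\theta,\omega]=0$. A nontrivial finite algebra is local exactly when its full congruence is perfect and join irreducible. The \textbf{head} of a local algebra is its unique simple quotient.

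\begin{lem}\label{lem:prime}
The following hold in a finite algebra.
\begin{enumerate}
\item A minimal perfect congruence is join irreducible.
\item A perfect join irreducible congruence is join prime.
\item A maximal congruence with nonabelian quotient is meet prime.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\omega = \alpha \join \beta$ be minimal perfect, with $\beta<\omega$. The derived series of $\beta$ ends at a perfect congruence, which must be $0$. If $\omega \leq \alpha \join \beta'$, then $\omega = [\omega,\omega] \leq \alpha \join [\beta',\beta']$. Iterating this gives $\omega \leq \alpha$, and (1) follows.

If $\omega$ is perfect and $\omega \leq \alpha \join \beta$, then $\omega \leq [\omega,\alpha \join \beta] \leq (\omega \meet \alpha) \join (\omega \meet \beta)$. This proves (2).

For (3), let $\mu$ be maximal and suppose that $\alpha,\beta \nleq \mu$. Then
\[
[1,1] = [\alpha \join \mu,\beta \join \mu] \leq (\alpha \meet \beta) \join \mu .
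\]
If the quotient by $\mu$ is nonabelian, it follows that $\alpha \meet \beta \nleq \mu$.
\end{proof}

\subsection{Proof of SPLIT}

\begin{prop}\label{prop:complement}
Let $\var$ be a locally finite Mal'cev variety that does not have many models. Let $\A \in \var$ be finite, let $\omega \in \Con(\A)$ be minimal perfect, and set $\nu = (0:\omega)$. Then $\omega \join \nu = 1$ and $\omega \meet \nu = 0$.
\end{prop}

\begin{proof}
Since $\omega$ is join irreducible, there are $a,b \in A$ with $\omega = \Cg(a,b)$. Let $m \geq 1$ and let $X \subseteq 2^m$ be nonempty. For $i \in m$, define $x_i \in A^X$ by $x_i(u)=a$ if $u_i=0$ and $x_i(u)=b$ if $u_i=1$. Let $\B \leq \A^X$ be any subalgebra that contains these elements and the constant functions. The projection $\pi_u:\B \to \A$ is surjective, and we denote its kernel by $\eta_u$. For $u \in X$, let $\omega_u \in \Con(\B)$ be the congruence $\kappa_u$ of \eqref{eq:kappa}, formed from the $x_i$ and the constant functions with values $a$ and $b$.

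By (C4), every commutator $[\omega,\dots,\omega]$ equals $\omega$. So Lemma \ref{lem:kappa} gives
\[
\pi_u(\omega_u) = \omega \qquad\text{and}\qquad \pi_v(\omega_u)=0 \quad\text{for } v \neq u .
\]
In particular, $\omega_u \meet \eta_u=0$. By modularity, $\pi_u$ maps the interval below $\omega_u$ isomorphically onto the interval below $\omega$. Together with (C5), this shows that $\omega_u$ is minimal perfect. It also shows that, for $\theta \in \Con(\B)$ and $\psi \leq \omega_u$,
\begin{equation}\label{eq:transfer}
[\theta,\psi]=0 \iff [\pi_u(\theta),\pi_u(\psi)]=0 .
\end{equation}
Consequently $(0:\omega_u) = \pi_u^{-1}(\nu)$, and
\begin{equation}\label{eq:invariant}
\omega_u \join (0:\omega_u) = \pi_u^{-1}(\omega \join \nu).
\end{equation}

Let $\Omega$ be the join of the $\omega_u$. We will need the equality
\begin{equation}\label{eq:Omega}
\Omega = \bigwedge_{u \in X} \pi_u^{-1}(\omega).
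\end{equation}
The inclusion from left to right is clear. Suppose that $p,q \in B$ are $\omega$-related in each coordinate. Since $\pi_u^{-1}(\omega) = \omega_u \circ \eta_u$, some element that is $\omega_u$-related to $p$ agrees with $q$ at $u$. This element agrees with $p$ at all other coordinates. Treating the coordinates in turn, we get $\langle p,q \rangle \in \Omega$.

\begin{claim}\label{claim:join}
$\omega \join \nu = 1$.
\end{claim}

\begin{claimproof}
Suppose that $\langle c,d \rangle \notin \omega \join \nu$. Fix $n \geq 1$, and set
\[
t=2^n, \qquad K = t|A|+1, \qquad m = 3n+|A| .
\]
Choose integers $e_w$ with $1 \leq e_w \leq t$, for $w \in 2^n$. Because $Kt^2 \leq 2^m$, there are disjoint sets $X_w \subseteq 2^m$ with $|X_w| = Ke_w$. Let $X$ be their union. For $i \in n$, define $y_i \in A^X$ to have value $c$ on $X_w$ if $w_i=0$, and value $d$ on $X_w$ if $w_i=1$. Let $\B$ be generated by the constant functions, the $x_i$, and the $y_i$. Then $\B$ is $(4n+2|A|)$-generated. We show that the multiset of the numbers $e_w$ is an isomorphism invariant of $\B$.

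Declare two minimal perfect congruences $\psi,\psi'$ of $\B$ to be equivalent if
\[
\psi \join (0:\psi) = \psi' \join (0:\psi').
\]
Let $u \in X_w$ and $v \in X_{w'}$. If $w=w'$, then $\pi_u$ and $\pi_v$ agree modulo $\omega$ on the generators, and hence on $\B$. By \eqref{eq:invariant}, the congruences $\omega_u$ and $\omega_v$ are equivalent. If instead $w_i=0$ and $w'_i=1$ for some $i$, then $y_i$ is related to the constant $c$ by $\pi_u^{-1}(\omega \join \nu)$ but not by $\pi_v^{-1}(\omega \join \nu)$. So $\omega_u$ and $\omega_v$ are equivalent exactly when $w=w'$.

Next we bound the number of other minimal perfect congruences. All of them are join prime by Lemma \ref{lem:prime}, so none of them lies below $\Omega$. Fix a maximal chain from $\Omega$ to $1$. Assign to such a congruence $\psi$ the cover $\sigma \prec \tau$ in this chain for which $\psi \leq \tau$ and $\psi \nleq \sigma$. If $\psi$ and $\psi'$ receive the same cover, then $\psi \leq \sigma \join \psi'$. This gives $\psi \leq \psi'$, and hence $\psi=\psi'$.

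By \eqref{eq:Omega}, the algebra $\B/\Omega$ is a subdirect product of $t$ copies of $\A/\omega$, one for each $w$. By modularity, its congruence lattice has height at most $t|A| < K$. So there are fewer than $K$ minimal perfect congruences other than the $\omega_u$.

Now divide the size of each equivalence class by $K$, round down, and discard the zeros. By what we have shown, the result is the multiset of the $e_w$. There are $\binom{2t-1}{t} \geq 2^{t-1}$ possibilities for this multiset, so
\[
G(4n+2|A|) \geq 2^{2^n-1}
\]
for every $n \geq 1$. This contradicts the assumption that $\var$ does not have many models.
\end{claimproof}

It remains to show that $\zeta = \omega \meet \nu$ is zero. By Claim \ref{claim:join}, we have $[\zeta,1] = [\zeta,\omega] \join [\zeta,\nu] = 0$. Suppose that $\zeta \neq 0$. Take $X=2^m$, and let $\B$ be generated by the constant functions and the $x_i$. Let $\zeta_u$ be the congruence below $\omega_u$ with $\pi_u(\zeta_u)=\zeta$.

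Each $\zeta_u$ is central by \eqref{eq:transfer}, so their join is central. The interval below this join has height at least $2^m$, because $\pi_u$ collapses every $\zeta_v$ except $\zeta_u$. Since $|B| \leq |A|^{2^m}$, Lemmas \ref{lem:central} and \ref{lem:count} give
\[
\log G(m+|A|) \geq \epsilon 4^m - 1 - (m+|A|)\, 2^m \log |A|
\]
for every $m \geq 1$. Again this contradicts the assumption on $\var$.
\end{proof}

\begin{cor}[SPLIT]\label{cor:split}
Let $\var$ be a locally finite Mal'cev variety that does not have many models. Every finite $\A \in \var$ is isomorphic to a direct product of a solvable algebra and zero or more local algebras.
\end{cor}

\begin{proof}
If $\A$ is not solvable, then it has a minimal perfect congruence $\omega$. With $\nu=(0:\omega)$, Proposition \ref{prop:complement} gives $\A \cong \A/\omega \times \A/\nu$. The congruence lattice of $\A/\nu$ is isomorphic to the interval below $\omega$, and its full congruence is the image of $\omega$. This congruence is therefore join irreducible and perfect, so $\A/\nu$ is local. Now apply induction to $\A/\omega$.
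\end{proof}

\subsection{Counting local algebras}\label{subsec:local}

Products of local algebras need few generators, and they determine their factors. The first lemma is in the spirit of Hall's theorem on generating powers of a simple group \cite{Hall}.

\begin{lem}\label{lem:generate}
Let $\var$ be a locally finite Mal'cev variety, and let $\D_0,\dots,\D_{q-1} \in \var$ be $k$-generated local algebras with heads $\mathbb{S}_0,\dots,\mathbb{S}_{q-1}$. If $q \leq |S_i|^t$ for every $i$, then $\D_0 \times \dots \times \D_{q-1}$ is $(k+t)$-generated.
\end{lem}

\begin{proof}
Let $\F = \F_\var(k+t)$. For each $i$, consider the homomorphisms $\F \to \D_i$ that send the first $k$ free generators to a fixed generating tuple. They induce $|S_i|^t$ different maps onto $\mathbb{S}_i$. These maps have distinct kernels, since an automorphism of $\mathbb{S}_i$ that fixes a generating tuple is the identity. We may therefore choose surjections $\F \to \D_i$, one after another, so that the kernels $\mu_i$ of the induced maps onto the heads are pairwise distinct.

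Let $\theta_i$ be the kernel of the chosen surjection onto $\D_i$. Then $\mu_i$ is the only maximal congruence above $\theta_i$. Suppose that $\theta_i \join \bigwedge_{j \neq i} \theta_j \neq 1$. Then $\bigwedge_{j \neq i}\theta_j \leq \mu_i$. By (3) of Lemma \ref{lem:prime}, we have $\theta_j \leq \mu_i$ for some $j \neq i$, and so $\mu_j=\mu_i$. This is a contradiction. Since congruences permute, it follows that $\F$ maps onto the product of the $\D_i$.
\end{proof}

\begin{lem}\label{lem:unique}
If two finite products of local algebras in a Mal'cev variety are isomorphic, then their factors are the same up to order and isomorphism.
\end{lem}

\begin{proof}
Let $\B = \D_0 \times \dots \times \D_{q-1}$, with projection kernels $\eta_i$, and set $\eta_i' = \bigwedge_{j \neq i}\eta_j$. The $i$th projection maps the interval below $\eta_i'$ isomorphically onto $\Con(\D_i)$. So $\eta_i'$ is join irreducible and perfect, and is therefore join prime. The $\eta_i'$ form an antichain whose join is $1$.

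A lattice has at most one finite antichain of join prime elements with join $1$. Indeed, given two such antichains, every member of either one lies below a member of the other. So the set of the $\eta_i'$ is determined by $\B$. The factors are then determined as well, because $\eta_i = \bigvee_{j \neq i}\eta_j'$.
\end{proof}

\begin{defn}
For a locally finite variety $\var$, let $r(k)$ be the number of isomorphism types of $k$-generated local algebras in $\var$. Let $s(k)$ be the largest size of a $k$-generated simple nonabelian algebra in $\var$, with $s(k)=1$ if there is none.
\end{defn}

\begin{prop}\label{prop:local}
Let $\var$ be a locally finite Mal'cev variety.
\begin{enumerate}
\item For every $k \geq 1$, we have $\min(r(k),2^k) \leq \log G(2k)$ and $s(k) \leq G(k+1)$.
\item Let $c \geq 1$. If every finite member of $\var$ is a direct product of a $c$-supernilpotent algebra and local algebras, then
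\[
\log G(k) \leq O(k^{2c}) + r(k) \log\big(1+s(k)^k\big).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Choose $q=\min(r(k),2^k)$ pairwise nonisomorphic $k$-generated local algebras. The product of any subset of them is $2k$-generated by Lemma \ref{lem:generate}. These $2^q$ products are pairwise nonisomorphic by Lemma \ref{lem:unique}. Next, let $\mathbb{S}$ be $k$-generated, simple, and nonabelian. By Lemma \ref{lem:generate}, the powers $\mathbb{S}^e$ with $1 \leq e \leq |S|$ are $(k+1)$-generated, and they have different sizes. This proves (1).

For (2), factor a $k$-generated algebra $\A \in \var$ as in the assumption. Every factor is $k$-generated. By Corollary \ref{cor:upper}, there are $2^{O(k^{2c})}$ possibilities for the supernilpotent factor. If a local algebra with head $\mathbb{S}$ occurs $e$ times, then there are at least $e$ homomorphisms from $\A$ to $\mathbb{S}$. So $e \leq |S|^k \leq s(k)^k$. The isomorphism type of $\A$ is determined by the supernilpotent factor and these $r(k)$ multiplicities.
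\end{proof}

All of the components of the characterization are now in place.

\begin{thm}\label{thm:main}
A locally finite Taylor variety $\var$ has few models if and only if the following conditions hold.
\begin{enumerate}
\item $\var$ is congruence permutable.
\item Every finite member of $\var$ is isomorphic to a direct product of a solvable algebra and zero or more local algebras.
\item There is $c$ such that every finite solvable member of $\var$ is $c$-supernilpotent.
\item $r(k)$ is bounded by a polynomial in $k$.
\item $\log s(k)$ is bounded by a polynomial in $k$.
\end{enumerate}
\end{thm}

\begin{proof}
If the five conditions hold, then $\var$ has few models by (2) of Proposition \ref{prop:local}.

Conversely, suppose that $\var$ has few models. The subvariety generated by $\F_\var(3)$ is finitely generated and has few models, so it has a Mal'cev term by (3) of Theorem \ref{thm:quoted}. The Mal'cev identities for this term hold in $\F_\var(3)$, and therefore in $\var$. This proves (1).

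Condition (2) is Corollary \ref{cor:split}. The finite solvable members of $\var$ are supernilpotent by Proposition \ref{prop:points}, and their classes are bounded by Corollary \ref{cor:unbounded}. So (3) holds.

For large $k$ we have $\log G(2k) < 2^k$. Then (1) of Proposition \ref{prop:local} gives $r(k) \leq \log G(2k)$ and $\log s(k) \leq \log G(k+1)$. These inequalities imply (4) and (5).
\end{proof}

Our last example shows that a variety with few models need not be finitely generated. It also shows that condition (4) does not follow from the others, even in a finite signature.

\begin{example}\label{ex:disc}
To a set $A$ with an equivalence relation $\sim$, associate the algebra on $A$ with the operations
\[
t(x,y,z) = \begin{cases} z & \text{if } x=y,\\ x & \text{otherwise,} \end{cases}
\qquad
e(x,y,z) = \begin{cases} z & \text{if } x \sim y,\\ x & \text{otherwise.} \end{cases}
\]
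This algebra determines $\sim$, and each of its subsets is a subuniverse. These algebras therefore generate a locally finite discriminator variety $\var$. The finite members of $\var$ are the finite products of algebras of this form, and the nontrivial algebras of this form are simple and nonabelian \cite[Section IV.9]{BS}.

So conditions (1), (2), and (3) hold, and $s(k)=k$. The number $r(k)$ counts the partitions of the integers from $2$ to $k$, so $r(k) = 2^{\Theta(\sqrt{k})}$. By Theorem \ref{thm:main}, the variety does not have few models. By Proposition \ref{prop:local}, we have $\log G(k) \leq 2^{O(\sqrt{k})}$, so it does not have many models either.

If we omit the operation $e$, then $r(k)=k-1$ and the resulting variety has few models. It is congruence distributive and has arbitrarily large finite simple members, so it is not finitely generated.
\end{example}

\begin{thebibliography}{99}

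\bibitem{AE} E. Aichinger and J. Ecker, \emph{Every $(k+1)$-affine complete nilpotent group of class $k$ is affine complete}, Internat. J. Algebra Comput. \textbf{16} (2006), 259--274.

\bibitem{AM} E. Aichinger and N. Mudrinski, \emph{Some applications of higher commutators in Mal'cev algebras}, Algebra Universalis \textbf{63} (2010), 367--403.

\bibitem{BB} J. Berman and W. J. Blok, \emph{Free spectra of nilpotent varieties}, Algebra Universalis \textbf{24} (1987), 279--282.

\bibitem{BI} J. Berman and P. M. Idziak, \emph{Generative complexity in algebra}, Mem. Amer. Math. Soc. \textbf{175} (2005), no.~828.

\bibitem{Bul} A. Bulatov, \emph{On the number of finite Mal'tsev algebras}, Contributions to General Algebra 13, Heyn, Klagenfurt, 2001, pp.~41--54.

\bibitem{BS} S. Burris and H. P. Sankappanavar, \emph{A course in universal algebra}, Graduate Texts in Mathematics, vol.~78, Springer, 1981.

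\bibitem{FM} R. Freese and R. McKenzie, \emph{Commutator theory for congruence modular varieties}, London Math. Soc. Lecture Note Series, vol.~125, Cambridge University Press, 1987.

\bibitem{Hall} P. Hall, \emph{The Eulerian functions of a group}, Quart. J. Math. Oxford \textbf{7} (1936), 134--151.

\bibitem{HigEnum} G. Higman, \emph{Enumerating $p$-groups. I. Inequalities}, Proc. London Math. Soc. (3) \textbf{10} (1960), 24--30.

\bibitem{HigFree} G. Higman, \emph{The orders of relatively free groups}, Proc. Internat. Conf. Theory of Groups (Canberra, 1965), Gordon and Breach, 1967, pp.~153--165.

\bibitem{HM} D. Hobby and R. McKenzie, \emph{The structure of finite algebras}, Contemporary Mathematics, vol.~76, American Mathematical Society, 1988.

\bibitem{IMV} P. Idziak, R. McKenzie, and M. Valeriote, \emph{The structure of locally finite varieties with polynomially many models}, J. Amer. Math. Soc. \textbf{22} (2009), 119--165.

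\bibitem{Kea} K. A. Kearnes, \emph{Congruence modular varieties with small free spectra}, Algebra Universalis \textbf{42} (1999), 165--181.

\bibitem{Moo} A. Moorhead, \emph{Supernilpotent Taylor algebras are nilpotent}, Trans. Amer. Math. Soc. \textbf{374} (2021), 1229--1276.

\bibitem{Neu} P. M. Neumann, \emph{Some indecomposable varieties of groups}, Quart. J. Math. Oxford (2) \textbf{14} (1963), 46--50.

\bibitem{Opr} J. Opr\v{s}al, \emph{A relational description of higher commutators in Mal'cev varieties}, Algebra Universalis \textbf{76} (2016), 367--383.

\bibitem{Rob} D. J. S. Robinson, \emph{A course in the theory of groups}, second ed., Graduate Texts in Mathematics, vol.~80, Springer, 1996.

\bibitem{SV} D. Stanovsk\'y and P. Vojt\v{e}chovsk\'y, \emph{Supernilpotent groups and $3$-supernilpotent loops}, J. Algebra Appl. \textbf{23} (2024).

\end{thebibliography}

\end{document}
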